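\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\zero}{\mathbf 0}

\title{{\bf Short proofs for zero-sum problems of new types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w_r(n)$ be the smallest length that forces a sequence of vectors in
$\Z^r\setminus n\Z^r$ to have a subsequence with sum in
$n\Z^r\setminus n^2\Z^r$, and define $s_r(n)$ likewise for $n$-term
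subsequences. We give short, self-contained proofs of the three main theorems
of Li, Ling, Sun and Zhu on these constants. The central case $w_2(p)=4p-3$,
for primes $p\ge5$, follows from expanding one product in a group ring and
comparing degrees. It needs no addition theorem and no classification of
extremal sequences. The same computation gives $w_r(p^e)=2r(p^e-1)+1$ for all
primes $p\ge2r$, which extends the known cases of Z.-W. Sun's conjecture
$w_2(n)=4n-3$ to $n=2^k3^\ell p^e$. A variant over $\mathbb C$ gives
$w_r(n)\le4rn\ln n+1$, a bound linear in the rank.
\end{abstract}

\section{Introduction}

Fix integers $r\ge1$ and $n\ge2$, and put $\Z_n=\Z/n\Z$, $G=\Z_n^r$ and
$[N]=\{1,\ldots,N\}$. For a sequence $A=\ba_1\cdots\ba_N$ in $\Z^r$, we denote
its length by $|A|$ and its sum by $\sigma(A)$. Subsequences are identified
with their index sets, so that $\sigma(I)=\sum_{i\in I}\ba_i$ for
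$I\subseteq[N]$. The Erd\H{o}s-Ginzburg-Ziv constant $s(G)$ is the smallest
length that guarantees an $I$ with $|I|=n$ and $\sigma(I)\equiv\zero\pmod n$.
It equals $2n-1$ in rank one \cite{EGZ61} and $4n-3$ in rank two \cite{R07}.

Motivated by a problem of Gao and his coauthors for prime moduli (see
\cite{GJLLY26}), Z.-W. Sun \cite{S26} asked for subsequences with
\begin{equation}\label{eq:required}
 \sigma(I)\equiv\zero\pmod n
 \quad\text{and}\quad
 \sigma(I)\not\equiv\zero\pmod{n^2}.
\end{equation}
In the terminology of \cite{LLSZ26}, a sequence is \emph{admissible} if none of
its terms vanishes modulo $n$. An admissible sequence is \emph{$w$-bad} if
\eqref{eq:required} fails for every $I$, and \emph{bad} if it fails for every
$I$ of size $n$. Sun's constants $w_r(n)$ and $s_r(n)$ exceed by one the
greatest lengths of a $w$-bad and of a bad sequence, respectively. He showed
that they are finite and that $w_1(n)=2n-1$; see \cite{GJM26} for a
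generalization. He conjectured that $w_2(n)=4n-3$ and, for $n>2$, that
$s_2(n)=4n+1$. He also asked whether $w_r(n)$ always equals $s(\Z_n^r)$.

Li, Ling, Sun and Zhu \cite{LLSZ26} proved one theorem on each of these three
problems. We reprove all three, with the same numbering, and obtain the second
and third in stronger forms. The proofs do not depend on any of the cited
results. The first theorem refutes the conjecture on $s_2(n)$ for $n\ge4$.

\begin{theorem}\label{thm:lower}
Let $A_{r,n}$ consist of $n-1$ copies of each nonzero vector in
$\{0,1\}^r\cup\{0,-1\}^r$. Then $A_{r,n}$ is bad, and so
$s_r(n)\ge(2^{r+1}-2)(n-1)+1$.
\end{theorem}

\begin{remark}
The sequence is the one found in \cite{LLSZ26}, where its badness is derived
from the geometry of a lattice polytope. We check it directly in coordinates.
\end{remark}

The second theorem occupies most of \cite{LLSZ26}, and it is where our main
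simplification lies.

\begin{theorem}\label{thm:exact}
The constants $w_r(n)$ have the following properties.
\begin{enumerate}
\item[(i)] $w_r(2)=2r+1$ for all $r\ge1$.
\item[(ii)] $w_2(dt)\le dw_2(t)+3(d-1)$ for $d\in\{2,3\}$ and all $t\ge2$.
\item[(iii)] $w_2(n)=4n-3$ whenever $n=2^k3^\ell p^e$ with $p$ prime,
$k,\ell\ge0$ and $e\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
With $e=1$, this is \cite[Theorem~1.2]{LLSZ26}. Its core is the equality
$w_2(p)=4p-3$.
\begin{itemize}
\item In \cite{LLSZ26}, this equality comes from a classification of the
$w$-bad sequences of length $4p-4$, which uses a subset-sum estimate of
Matom\"aki \cite{M13} and Sun's direct and inverse theorems in rank one. It can
now also be obtained by combining \cite[Lemma~4.1]{LLSZ26} with the theorem of
Yang and Lei \cite{YL26} on reduced sequences. Both routes go back to Peng's
work \cite{P87} on addition theorems in $\Z_p^2$.
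\item We replace all of this by the identity \eqref{eq:split} and a degree
count. The vanishing of long products in a group ring is Olson's idea
\cite{O69}. Splitting the variables so that one of two parts is long resembles
Smolensky's argument in circuit complexity \cite{Sm87}, particularly as used by
Beck and Li \cite{BL13}.
\item For (ii) we keep the block decomposition of \cite{LLSZ26} and shorten its
proof to a single induction. A rank-one analogue appears in
\cite[Lemma~4.1]{GJM26}.
\end{itemize}
\end{remark}

The third theorem separates $w_r(n)$ from $s(\Z_n^r)$ in large rank.

\begin{theorem}\label{thm:all}
For all $n\ge2$ and $r\ge1$,
\begin{equation}\label{eq:linear}
 w_r(n)\le4rn\ln n+1.
\end{equation}
Furthermore, $w_r(n)\le nm(m+1)+1$ with $m=\lceil r\log_2n\rceil$, and
$w_r(n)/s(\Z_n^r)=O_n(r/2^r)\to0$ as $r\to\infty$. The strict inequality
$w_r(n)<s(\Z_n^r)$ holds if $n=2$ and $r\ge3$, and also if $n\ge3$ and
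$r\ge\lceil4\log_2(1+\log_2n)+4\rceil$.
\end{theorem}

\begin{remark}
Without \eqref{eq:linear}, and with $O_n(r^2/2^r)$ for the ratio, this is
\cite[Theorem~1.3]{LLSZ26}. The proof there uses reduced sequences, an
induction over subgroups and Arsovski's additive basis theorem \cite{A21}. Ours
is the greedy covering of characters that is used to bound the Davenport
constant \cite{EK69,AGP94}, run on two cosets at once.
\end{remark}

Sections~\ref{sec:lower}, \ref{sec:exact} and~\ref{sec:all} treat the three
theorems in turn.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
The sequence is admissible and has length $(2^{r+1}-2)(n-1)$. Suppose that $n$
of its terms have a sum $\mathbf x\in n\Z^r\setminus\{\zero\}$. Some coordinate
of $\mathbf x$ is then $\pm n$, and by symmetry we may take it to be $n$. All
$n$ terms have a $1$ in this coordinate, so they all lie in $\{0,1\}^r$. Each
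coordinate of $\mathbf x$ is therefore $0$ or $n$, which forces the $n$ terms
to be equal. But no vector occurs $n$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

For a sequence $A=\ba_1\cdots\ba_N$, let
\[
 \cZ=\{I\subseteq[N]:~\sigma(I)\equiv\zero\pmod n\}.
\]
This family contains the empty set. If $A$ is $w$-bad, then
$\sigma(I)\equiv\zero\pmod{n^2}$ for all $I\in\cZ$.

\subsection{The lower bound and the proof of Theorem~\ref{thm:exact}(i)}

Let $\mathbf e_1,\ldots,\mathbf e_r$ be the standard basis of $\Z^r$. As in
\cite{LLSZ26}, take $n-1$ copies of each of the $2r$ vectors $\pm\mathbf e_j$.
All coordinates of all subsequence sums are less than $n$ in absolute value, so
this sequence is $w$-bad and
\begin{equation}\label{eq:axis}
 w_r(n)\ge2r(n-1)+1.
\end{equation}
Only upper bounds remain to be proved.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(i)}]
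Let $A$ be $w$-bad for $n=2$. Under symmetric difference, $\cZ$ is a vector
space over $\F_2$ of dimension at least $N-r$. It is closed under intersection,
because for $I,J\in\cZ$ we have
\[
 2\sigma(I\cap J)=\sigma(I)+\sigma(J)-\sigma(I\mathbin\triangle J)
 \equiv\zero\pmod4.
\]
Hence its minimal nonempty members, which span it, are pairwise disjoint. Each
has at least two elements by admissibility. Thus $N-r\le N/2$, that is,
$N\le2r$.
\end{proof}

\subsection{Prime power moduli}

Let $R$ be a commutative ring. For a multilinear polynomial over $R$, we put
\[
 E(P)=\sum_{I\in\cZ}c_I,
 \qquad\text{where}\quad
 P(z_1,\ldots,z_N)=\sum_{I\subseteq[N]}c_I\prod_{i\in I}z_i.
\]
The map $E$ is $R$-linear and fixes constants. We write $Y^{\ba}$ for the basis
element of the group ring $R[G]$ that corresponds to $\ba\bmod n$. The next
observation drives both this subsection and Section~\ref{sec:all}.

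\begin{lemma}\label{lem:twist}
Let $A$ be $w$-bad, let $\psi:\Z_{n^2}^r\to R^\times$ be a homomorphism, and
put $\omega_i=\psi(\ba_i)$. For every multilinear $P$, the coefficient of
$Y^{\zero}$ equals $E(P)$ in each of
\[
 P(Y^{\ba_1},\ldots,Y^{\ba_N})
 \qquad\text{and}\qquad
 P(\omega_1Y^{\ba_1},\ldots,\omega_NY^{\ba_N}).
\]
\end{lemma}
\begin{proof}
The two coefficients are $\sum_{I\in\cZ}c_I$ and
$\sum_{I\in\cZ}c_I\psi(\sigma(I))$, and $\psi(\sigma(I))=1$ for $I\in\cZ$.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $n$ be a power of a prime $p$. If $p\ge2r$, or if $(r,n)=(2,3)$, then
$w_r(n)=2r(n-1)+1$.
\end{theorem}
\begin{proof}
Put $D=r(n-1)$ and suppose that $A$ is $w$-bad of length $N=2D+1$. Adding
multiples of $n^2$, we may assume that all coordinates are nonnegative. Take
\[
 R=\F_p[x_1,\ldots,x_r]/(x_1^{n^2},\ldots,x_r^{n^2}),
 \qquad
 \psi(u_1,\ldots,u_r)=\prod_{j=1}^r(1+x_j)^{u_j}.
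\]
Since $(1+x_j)^{n^2}=1$ in $R$, Lemma~\ref{lem:twist} applies. In $R[G]$, each
$Y^{\ba}-1$ lies in the ideal generated by the $r$ elements
$Y^{\mathbf e_j}-1$, whose $n$th powers are zero. So any product of more than
$D$ factors of the form $Y^{\ba}-1$ vanishes.

Write $\omega_i-1=(z_i-1)+(\omega_i-z_i)$ and multiply out:
\begin{equation}\label{eq:split}
 \prod_{i=1}^N(\omega_i-1)=\sum_{J\subseteq[N]}P_J,
 \qquad
 P_J=\prod_{i\in J}(z_i-1)\prod_{i\notin J}(\omega_i-z_i).
\end{equation}
If $|J|>D$, the substitution $z_i=Y^{\ba_i}$ kills the first product in $P_J$.
Otherwise $N-|J|>D$, and the substitution $z_i=\omega_iY^{\ba_i}$ kills the
second. In both cases $E(P_J)=0$ by Lemma~\ref{lem:twist}. Applying $E$ to
\eqref{eq:split}, we get
\begin{equation}\label{eq:vanish}
 \prod_{i=1}^N(\omega_i-1)=0\quad\text{in }R.
\end{equation}

We now compare degrees. By admissibility, $\ba_i=m_i\mathbf b_i$, where
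$m_i\le n/p$ is a power of $p$ and $\mathbf b_i\not\equiv\zero\pmod p$. Thus
$\omega_i-1$ is represented by the polynomial
$\bigl(\prod_j(1+x_j)^{b_{ij}}-1\bigr)^{m_i}$. Its lowest homogeneous part is
$L_i^{m_i}$, where $L_i=\sum_jb_{ij}x_j\ne0$. By \eqref{eq:vanish}, the nonzero
form $F=\prod_iL_i^{m_i}$ belongs to the homogeneous ideal
$(x_1^{n^2},\ldots,x_r^{n^2})$. Therefore
\[
 n^2\le\deg F\le\frac{Nn}{p}<\frac{2r}{p}\,n^2,
\]
which is impossible for $p\ge2r$.

If $(r,n)=(2,3)$, then $F=L_1\cdots L_9$ has degree $9$, so
$F=\alpha x_1^9+\beta x_2^9=(\alpha x_1+\beta x_2)^9$ with
$\alpha,\beta\in\F_3$. By unique factorization, the residues of all nine terms
lie in one line through the origin. Projecting to a coordinate that is
injective on this line gives a $w$-bad sequence of nine integers. This
contradicts the case $w_1(3)=5$ just proved.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact}(ii) and \ref{thm:exact}(iii)}

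Let $d\in\{2,3\}$, so that $w_2(d)=4d-3$ by the preceding results. Call a
subsequence $B$ a \emph{block} if $\sigma(B)\equiv\zero\pmod d$ and either
$|B|=1$ or $\sigma(B)\not\equiv\zero\pmod{d^2}$. In the following proof, the
exchange of congruent terms is taken from \cite[Section~3]{S26}, and the
analysis modulo $3$ condenses that of \cite[Lemma~3.7]{LLSZ26}.

\begin{lemma}\label{lem:blocks}
For $k\ge1$, every sequence $A$ in $\Z^2$ with $|A|\ge dk+3(d-1)$ contains $k$
disjoint blocks.
\end{lemma}
\begin{proof}
The case $k=1$ follows from $w_2(d)=4d-3$. Let $k\ge2$. If some block has at
most $d$ terms, we remove it and use induction. So assume that no term vanishes
modulo $d$ and that
\begin{equation}\label{eq:short}
 |B|\le d,\quad\sigma(B)\equiv\zero\pmod d
 \quad\Longrightarrow\quad\sigma(B)\equiv\zero\pmod{d^2}.
\end{equation}

\emph{If $T$ consists of $d$ terms congruent modulo $d$, then no $B\ne T$ as in
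\eqref{eq:short} meets $T$.} Otherwise $T\cap B$ and $T\setminus B$ are both
nonempty. Replacing any $\mathbf x\in T\cap B$ by any
$\mathbf y\in T\setminus B$ in $B$ shows that
$\mathbf x\equiv\mathbf y\pmod{d^2}$. Then
$\sigma(T)\equiv d\mathbf x\not\equiv\zero\pmod{d^2}$, contrary to
\eqref{eq:short}.

In particular, no residue modulo $d$ occurs more than $d$ times. For $d=2$ this
contradicts $|A|\ge7$. So let $d=3$ and $|A|\ge12$, and let $S\subset\F_3^2$ be
the set of residues that occur.

\textbf{Case 1: some residue occurs three times.}
The points of an affine line in $\F_3^2$ sum to zero. By the claim above, none
of the four lines through such a residue is contained in $S\cup\{\zero\}$, so
$|S\cup\{\zero\}|\le5$. As $|A|\ge12$, there are four residues, each occurring
three times. Hence $S\cup\{\zero\}$ consists of five points with no three
collinear. Each of the four parallel classes of lines splits them as $2+2+1$.
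This accounts for only $8$ of their $10$ pairs, a contradiction.

\textbf{Case 2: every residue occurs at most twice.}
Now $|S|\ge6$, so $S$ contains two pairs of opposite vectors. By
\eqref{eq:short}, $A$ has four terms congruent to $\pm\bU,\pm\bV$ modulo $9$,
with $\bU,\bV$ independent modulo $3$. A term congruent to $i\bU+j\bV$ modulo
$3$, where $i,j\in\{0,\pm1\}$, is congruent to it modulo $9$. To see this, add
terms representing the nonzero vectors among $-i\bU,-j\bV$ and use
\eqref{eq:short}.

If $S$ met both $\{\pm(\bU+\bV)\}$ and $\{\pm(\bU-\bV)\}$, two corresponding
terms would sum to $2\mathbf W$ modulo $9$ for some
$\mathbf W\in\{\pm\bU,\pm\bV\}$. Adding the term congruent to $\mathbf W$ would
violate \eqref{eq:short}. So $S$ consists of three opposite pairs, and each
residue occurs exactly twice. It follows that $|A|=12$, $k=2$ and
$\sigma(A)\equiv\zero\pmod9$. The case $k=1$ provides a block, whose sum is
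nonzero modulo $9$, and its complement is a second block.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(ii)}]
Put $k=w_2(t)$, and suppose that $A$ is $w$-bad for $n=dt$ with
$|A|=dk+3(d-1)$. Take disjoint blocks $B_1,\ldots,B_k$ from
Lemma~\ref{lem:blocks}. No $\sigma(B_i)$ vanishes modulo $dt$, by admissibility
if $|B_i|=1$ and by $w$-badness otherwise. The $k$ vectors $\sigma(B_i)/d$ are
thus nonzero modulo $t$, so some of them have a sum in
$t\Z^2\setminus t^2\Z^2$. The union of the corresponding blocks has its sum in
$dt\Z^2\setminus dt^2\Z^2$ and therefore satisfies \eqref{eq:required}, a
contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(iii)}]
By part (i) and Theorem~\ref{thm:prime}, the equality $w_2(t)=4t-3$ holds for
$t=2$, for $t=3$ and for powers $t$ of a prime $p\ge5$. By (ii) and
\eqref{eq:axis}, it passes from $t$ to $2t$ and $3t$, since
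$d(4t-3)+3(d-1)=4dt-3$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:prime} answers \cite[Question~3.1]{LLSZ26}, on equality in
\eqref{eq:axis}, for all powers of primes $p\ge2r$. We do not settle Sun's
conjecture on $w_2(n)$ when $n$ has two distinct prime factors greater than
$3$. It would follow in full from a positive answer to the next question.
\end{remark}

\begin{question}
Is Lemma~\ref{lem:blocks} true for every prime $d$?
\end{question}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We again write a constant as a difference of two linear factors. This time we
work over $\mathbb C$ and choose the factors greedily.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:all}}]
Let $A$ be $w$-bad of length $N$. Each $n\ba_i$ is nonzero in $\Z_{n^2}^r$, so
at least half of the complex characters $\psi$ of this group satisfy
$\psi(\ba_i)^n\ne1$. By averaging and reordering, we can fix $\psi$ and
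$M\ge N/2$ such that $\psi(\ba_i)^n\ne1$ for all $i\le M$.

Let $X_0$ be the character group of $G$, viewed inside that of $\Z_{n^2}^r$,
and let $X_1=\psi X_0$. For a multilinear $P$ over $\mathbb C$, write
$P(\chi)=P(\chi(\ba_1),\ldots,\chi(\ba_N))$. Lemma~\ref{lem:twist} and the
orthogonality of characters give
\[
 n^rE(P)=\sum_{\chi\in X_0}P(\chi)=\sum_{\chi\in X_1}P(\chi).
\]
Put $X_j(P)=\{\chi\in X_j:~P(\chi)\ne0\}$ and $\nu(P)=|X_0(P)|\,|X_1(P)|$. Then
$E(P)\ne0$ implies $\nu(P)\ge1$.

Start with $P_0=1$. Suppose that $i\le M$ and that $P_{i-1}$ is multilinear in
$z_1,\ldots,z_{i-1}$ with $E(P_{i-1})\ne0$. For $j=0,1$, let $c_j$ be a most
frequent value of $\chi(\ba_i)$ on $X_j(P_{i-1})$. These values are $n$th roots
of $1$ for $j=0$, and $n$th roots of $\psi(\ba_i)^n\ne1$ for $j=1$. Hence
$c_0\ne c_1$, and $c_j$ is taken on at least a fraction $1/n$ of
$X_j(P_{i-1})$. Since
\[
 (z_i-c_0)P_{i-1}-(z_i-c_1)P_{i-1}=(c_1-c_0)P_{i-1},
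\]
$E$ is nonzero on one of the two products on the left. Call that product $P_i$.
Then $\nu(P_i)\le(1-1/n)\nu(P_{i-1})$, and after $M$ steps we have
\[
 1\le\nu(P_M)\le n^{2r}\exp(-M/n).
\]
Thus $N\le2M\le4rn\ln n$, which proves \eqref{eq:linear}.

The other assertions are numerical consequences. Put $\lambda=\log_2n$. As
$4\ln2<3$, we have
\begin{equation}\label{eq:three}
 w_r(n)\le3nr\lambda+1\le3nm+1.
\end{equation}
This is at most $nm(m+1)+1$ for $m\ge2$. If $m=1$, then $(r,n)=(1,2)$ and
$w_1(2)=3\le5$.

Next, $n-1$ copies of each vector in $\{0,1\}^r$ contain no $n$ terms with sum
zero modulo $n$, since such terms would all be equal. This gives Harborth's
bound $s(\Z_n^r)\ge2^r(n-1)+1$ \cite{H73}. Together with \eqref{eq:three}, it
yields $w_r(n)/s(\Z_n^r)=O_n(r/2^r)$.

For $n=2$ and $r\ge3$, we have $w_r(2)=2r+1<2^r+1\le s(\Z_2^r)$. Finally, let
$n\ge3$ and $r\ge4\log_2(1+\lambda)+4$. Then
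$2^{r/2}\ge4(1+\lambda)^2\ge16\lambda$, and $2^{r/2}\ge r$ because $r\ge4$.
Therefore $2^r(n-1)\ge16r\lambda(n-1)>3nr\lambda$, and \eqref{eq:three} gives
$w_r(n)<s(\Z_n^r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP94}
W. R. Alford, A. Granville and C. Pomerance, There are infinitely many
Carmichael numbers, \emph{Ann. of Math.} 139 (1994), 703--722.

\bibitem{A21}
B. Arsovski, Additive bases via Fourier analysis, \emph{Combin. Probab.
Comput.} 30 (2021).

\bibitem{BL13}
C. Beck and Y. Li, Represent MOD function by low degree polynomial with
unbounded one-sided error, arXiv:1304.0713.

\bibitem{EK69}
P. van Emde Boas and D. Kruyswijk, A combinatorial problem on finite abelian
groups III, Report ZW-1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{EGZ61}
P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive number theory,
\emph{Bull. Res. Council Israel} 10F (1961), 41--43.

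\bibitem{GJLLY26}
W. Gao, X. Jiang, W. Lei, C. Lin and W. Yang, A new problem from zero-sum
theory, \emph{Acta Arith.} 224 (2026), 71--79.

\bibitem{GJM26}
W. Gao, X. Jiang and Y. Mu, Two local zero-sum problems, arXiv:2607.11313.

\bibitem{H73}
H. Harborth, Ein Extremalproblem f\"ur Gitterpunkte, \emph{J. Reine Angew.
Math.} 262/263 (1973), 356--360.

\bibitem{LLSZ26}
Y. Li, S. Ling, Z. Sun and S. Zhu, Proofs and disproofs of some conjectures on
zero-sum problems of new types, arXiv:2610.19965.

\bibitem{M13}
K. Matom\"aki, On sumsets of multisets in $\Z_p^m$, \emph{Electron. J. Combin.}
20 (2013).

\bibitem{O69}
J. E. Olson, A combinatorial problem on finite abelian groups I, \emph{J.
Number Theory} 1 (1969), 8--10.

\bibitem{P87}
C. Peng, Addition theorems in elementary abelian groups I, \emph{J. Number
Theory} 27 (1987), 46--57.

\bibitem{R07}
C. Reiher, On Kemnitz' conjecture concerning lattice-points in the plane,
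\emph{Ramanujan J.} 13 (2007), 333--337.

\bibitem{Sm87}
R. Smolensky, Algebraic methods in the theory of lower bounds for Boolean
circuit complexity, \emph{Proc. 19th ACM Symposium on Theory of Computing}
(1987), 77--82.

\bibitem{S26}
Z.-W. Sun, On zero-sum problems of new types, arXiv:2606.18234.

\bibitem{YL26}
W. Yang and C. Lei, A proof of the Letzter--Morrison conjecture on reduced
multisets, arXiv:2611.37002.

\end{thebibliography}

\end{document}
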